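\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oh}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bk}{\Bbbk}
\newcommand{\co}{\colon}
\newcommand{\rig}{\mathbin{\!\!\fatslash}}
\newcommand{\uIsom}{\underline{\mathrm{Isom}}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}
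\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cms}{cms}

\begin{document}

\title{Torus fixed loci via the power map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alper--Janda structure theorem for torus actions on Deligne--Mumford stacks that fix the coarse moduli space. The $N$th power map of the inertia stack takes the place of the \'etale local structure theory of stacks. The proof does not need tameness.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem of Alper and Janda \cite[Thm.~1.1]{AJ} on reduced Deligne--Mumford stacks $X$ with a torus action that fixes the coarse moduli space $X_{\cms}$. Stacks of this kind occur as fixed loci in localization formulas.

The basic example is $X=B\mu_r$, with the $\Gm$-action for which the map $[X/\Gm]\to B\Gm$ is the $r$th power map $B\Gm\to B\Gm$. An element $h$ of the acting torus has $r$ lifts to the stabilizer of $[X/\Gm]$. No lift is preferred, but they all have the same $r$th power. We show that this observation applies globally to any $X$ as above, and that the theorem follows from it.

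\subsection{The main theorem}
Throughout, $\bk$ is an algebraically closed field, $H=\Gm^n$, and $\rig$ denotes rigidification.

\begin{theorem}\label{thm:main}
Let $H$ act on a separated Deligne--Mumford stack $X$ of finite type over $\bk$. Suppose that $\cX=[X/H]$ is reduced and connected and that $H$ acts trivially on $X_{\cms}$.
\begin{enumerate}[(1)]
\item\label{main1}
For a unique tuple of positive integers $r_1|\cdots|r_n$, the group $\mu_r=\mu_{r_1}\times\cdots\times\mu_{r_n}$ embeds as a central closed subgroup $\mu_{r,\cX}\subset I_{\cX/BH}$, with restriction $\mu_{r,X}\subset I_X$, in such a way that the following holds. The stack $Y=X\rig\mu_{r,X}$ is Deligne--Mumford, the $H$-action descends to the trivial action on $Y$, and there is a factorization
\[
\cX\to\cX\rig\mu_{r,\cX}\cong Y\times BH\to X_{\cms}\times BH
\]
over $BH$. This factorization is universal: it maps to any other factorization $\cX\to Y'\times BH\to X_{\cms}\times BH$ over $BH$ with $Y'$ Deligne--Mumford by $g\times\id$, for a morphism $g\co Y\to Y'$ that is unique up to unique isomorphism.

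\item\label{main2}
Choose suitable coordinates on $H$, and let $q\co T=\Gm^n\to H$ be the isogeny $(t_i)\mapsto(t_i^{r_i})$, with kernel $\mu_r$. Then the product $X\times BT\to Y\times BH$ of the $\mu_r$-gerbes $X\to Y$ and $Bq\co BT\to BH$ factors through $\cX\to Y\times BH$, and
\[
\cX\cong p_1^*X\wedge^{\mu_r}p_2^*BT\qquad\text{over } Y\times BH.
\]

\item\label{main3}
The subgroup $\mu_{r,\cX}$ extends to a central closed fppf subgroup $T\times\cX\subset I_{\cX}$. With $H=T/\mu_r$, we have
\[
\cX\rig T\cong(\cX\rig\mu_{r,\cX})\rig H\cong Y,
\]
and $\cX\rig\mu_{r,\cX}\to\cX\rig T$ is the projection $Y\times BH\to Y$. The $T$-gerbe $\cX\to Y$ is associated to the $\mu_r$-gerbe $X\to Y$ by the inclusion $\mu_r\subset T$.
\end{enumerate}
\end{theorem}

For tame $X$ this is \cite[Thm.~1.1]{AJ}. The choice of coordinates in \eqref{main2} is implicit in that statement and is made in \cite[\S4.1]{AJ}.

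\subsection{A special case and the strategy of proof}

\begin{example}[A classifying stack]
Let $d\ge1$ be invertible in $\bk$ and let $\lambda$ be an integer. Take $\cX=B\Gamma$, where $\Gamma=\{(s,h)\in\Gm^2\mid s^d=h^\lambda\}$ maps to $H=\Gm$ by the second coordinate. This group is the stabilizer of a torus fixed stable map with one edge \cite[\S2.1.2]{AJ}. The power $(s,h)^d=(h^\lambda,h^d)$ depends only on $h$, so it defines a homomorphism $\sigma\co H\to\Gamma$. Its image is the torus $T$ of the theorem. Its kernel is $\mu_{\gcd(d,\lambda)}$, so $r=d/\gcd(d,\lambda)$.
\end{example}

\begin{remark}[Strategy of proof]
In general, choose $N$ killing all stabilizers of $X$. The $N$th power of an automorphism of a geometric point of $\cX$ depends only on its image in $H$. The resulting function has a closed graph, which is finite and unramified over $H\times\cX$ with one point in each geometric fiber. Since $\cX$ is reduced, it is the graph of a morphism $\sigma\co H\times\cX\to I_{\cX}$. The image of $\sigma$ is $T\times\cX$. We then \emph{define} $Y$ to be $\cX\rig T$, and the remaining assertions are formal.

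By comparison, the proof in \cite{AJ} treats classifying stacks and then quotient stacks. It reduces to these cases by proving a local structure theorem for morphisms, based on \cite{AHR1,AHR2}, and finally glues the local constructions. None of these steps is needed here. Apart from basic facts on finite morphisms and tori, we use only coarse moduli spaces and rigidifications, which are already required to state the theorem.
\end{remark}

\subsection{A central torus in the inertia}
The structure map $f\co\cX\to BH$ induces a homomorphism $\pi\co I_{\cX}\to H\times\cX$ with kernel $I_{\cX/BH}$. All the geometry in the proof goes into the following statement.

\begin{theorem}\label{thm:torus}
Under the hypotheses of Theorem~\ref{thm:main}, there are an isogeny of tori $q\co T\to H$ and a closed immersion $\iota\co T\times\cX\to I_{\cX}$ of groups over $\cX$ such that $\pi\circ\iota=q\times\id$.
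\end{theorem}

Closely related results, which trivialize an action on its fixed locus after reparameterizing the torus, are due to Kresch \cite[\S5.3]{Kr}, Alper--Hall--Rydh \cite[\S5.4]{AHR1}, and Aranha--Khan--Latyntsev--Park--Ravi \cite[App.~A]{AKLPR}. Rigidification along the reduced identity component of the inertia appears in the appendix on gerbes in Edidin--Rydh \cite{ER}. Universal maps to Deligne--Mumford stacks are studied more generally by Landi \cite{La}. We do not use any of these results.

The group theory in Lemma~\ref{lem:power} is classical. It is akin to Schur's observation that the transfer to a central subgroup of finite index is a power map. The centrality of the identity component is also in \cite[Lem.~4.2]{AJ}, and our argument for the universal property follows the idea of \cite[\S3.4]{AJ}. What we contribute is the global construction of $\iota$ from the power map and the resulting short route to Theorem~\ref{thm:main}.

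\section{Gerbes and torus actions}

\subsection{Gerbes and rigidification}\label{ss:gerbes}
We recall the standard formalism \cite[Ch.~IV]{Gi}. Stacks are algebraic and locally of finite type over $\bk$, and ``locally'' refers to the fppf topology. Let $A$ be a commutative algebraic group.

A homomorphism $\iota\co A\times\cZ\to I_{\cZ}$ over a stack $\cZ$ amounts to homomorphisms $\iota_z\co A_S\to\uAut(z)$ for $z\in\cZ(S)$, compatible with base change, such that
\begin{equation}\label{eq:natural}
\alpha\circ\iota_z(a)=\iota_{z'}(a)\circ\alpha\qquad\text{for every isomorphism }\alpha\co z\to z'.
\end{equation}
In particular, its image is automatically central.

A morphism $\rho\co\cZ\to\cW$ is an \emph{$A$-gerbe} if objects of $\cW$ and isomorphisms $\rho(z)\to\rho(z')$ lift locally to $\cZ$, and an isomorphism $A\times\cZ\cong I_{\cZ/\cW}$, the \emph{band}, is given. For every closed subgroup $A\times\cZ\subset I_{\cZ}$ there are an algebraic stack $\cZ\rig A$ and an $A$-gerbe $\cZ\to\cZ\rig A$ with this subgroup as its band \cite[Thm.~A.1]{AOV}.

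For any $A$-gerbe $\rho\co\cZ\to\cW$, the definition says that $\cW$ is the stackification of the prestack with the objects of $\cZ$ and the morphism sheaves $\uIsom(z,z')/A$. Hence $\cW\cong\cZ\rig A$, and for every stack $\cV$ composition with $\rho$ is an equivalence of groupoids
\begin{equation}\label{eq:univ}
\Mor(\cW,\cV)\xrightarrow{\ \sim\ }\{F\in\Mor(\cZ,\cV)\mid F\text{ kills }A\}.
\end{equation}

Let $\phi\co A\to A'$ be a homomorphism of commutative algebraic groups. A \emph{$\phi$-morphism} is a $\cW$-morphism $\cZ\to\cZ'$ from an $A$-gerbe to an $A'$-gerbe that induces $\phi$ on bands. The gerbe \emph{associated} to $\cZ$ by $\phi$ is characterized by receiving such a morphism.

\begin{lemma}\label{lem:gerbe}
If $\phi$ is faithfully flat, then every $\phi$-morphism $F\co\cZ\to\cZ'$ is a $(\ker\phi)$-gerbe.
\end{lemma}

\begin{proof}
The claim is local on $\cW$, so we may assume that $\cW$ is a scheme and that $\cZ$ has a section $z$. The sections $z$ and $F(z)$ identify $F$ with $B\phi\co BA\to BA'$ over $\cW$. Every $A'$-torsor is locally trivial, and sections of $A'$ lift locally to $A$, uniquely up to $\ker\phi$.
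\end{proof}

The \emph{contracted product} $\cZ_1\wedge^A\cZ_2$ of two $A$-gerbes over $\cW$ is the gerbe associated to $\cZ_1\times_{\cW}\cZ_2$ by the multiplication $A\times A\to A$. By the lemma, it is the rigidification along the subgroup $\{(a,a^{-1})\}$.

\subsection{The inertia of the quotient}
From now on we assume the hypotheses of Theorem~\ref{thm:main}. Let $u\co X\to\cX$ be the quotient map, that is, the base change of $\Spec\bk\to BH$ along $f$.

\begin{lemma}\label{lem:pi}
The homomorphism $\pi\co I_{\cX}\to H\times\cX$ is finite, unramified and surjective.
\end{lemma}

\begin{proof}
We may check this after pulling back along $u$. An automorphism of $u(x)$ consists of a point $h$ of $H$ and an isomorphism $hx\cong x$. So the pullback of $\pi$ is the base change of the diagonal of $X$ along
\[
H\times X\to X\times X,\qquad (h,x)\mapsto(hx,x).
\]
The diagonal is finite and unramified because $X$ is separated and Deligne--Mumford. If $(h,x)$ is a geometric point, then $hx$ and $x$ have the same image in $X_{\cms}$ and are therefore isomorphic. This gives surjectivity.
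\end{proof}

Since $I_X\to X$ is finite and $X$ is quasi-compact, the geometric stabilizers of $X$ have bounded order. We fix a positive common multiple $N$ of these orders. It need not be invertible in $\bk$.

\section{Extensions of tori and the power map}

In this section we prove Theorem~\ref{thm:torus}, by studying the $N$th power map first at a geometric point and then over all of $\cX$.

\subsection{Extensions of a torus by a finite group}

\begin{lemma}\label{lem:power}
Let $\pi\co\Gamma\to H_L$ be a finite surjective homomorphism of group schemes over an algebraically closed field $L$. Suppose that $G=(\ker\pi)(L)$ has order dividing $N$. Then $\pi(\gamma)\mapsto\gamma^N$ is a well-defined homomorphism $H(L)\to\Gamma(L)$.
\end{lemma}

\begin{proof}
Let $C=\Gamma^0(L)$. The subgroup $\pi(C)$ has finite index in the divisible group $H(L)$, so it equals $H(L)$. Thus $\Gamma(L)=CG$. For $\gamma\in\Gamma(L)$, the morphism $t\mapsto t\gamma t^{-1}\gamma^{-1}$ sends the connected scheme $\Gamma^0$ to the finite scheme $\ker\pi$, and it sends $1$ to $1$. Hence $C$ is central. It follows that $(tg)^N=t^N$ for $t\in C$ and $g\in G$. So the $N$th power map is an endomorphism of $\Gamma(L)$ that kills $G$.
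\end{proof}

\subsection{The power map of the inertia stack}

\begin{proposition}\label{prop:sigma}
There is a homomorphism $\sigma\co H\times\cX\to I_{\cX}$ over $\cX$ such that $\pi(\sigma(h))=h^N$.
\end{proposition}

\begin{proof}
Let $S=H\times\cX$, a reduced stack. Let
\[
p\co P=\{(h,\delta)\in H\times I_{\cX}\mid\pi(\delta)=h^N\}\longrightarrow S
\]
be the base change of $\pi$ along the $N$th power map of $H$. By Lemma~\ref{lem:pi}, $p$ is finite and unramified. The $S$-morphism
\[
I_{\cX}\to P,\qquad\gamma\mapsto(\pi(\gamma),\gamma^N)
\]
is finite, because its source and target are finite over $S$. So its image is closed. Let $Z\subset P$ be this image, with the reduced structure.

Consider the fiber of $Z\to S$ over a geometric point $(h,x)\in S(L)$. Its $L$-points are the elements $\gamma^N$, where $\gamma$ is an automorphism of $x$ with $\pi(\gamma)=h$. By Lemmas~\ref{lem:pi} and~\ref{lem:power}, there is exactly one such element. The fiber is also finite and unramified over $L$, so it is $\Spec L$. By Nakayama's lemma, $\oh_S\to p_*\oh_Z$ is surjective. Thus $Z\to S$ is a surjective closed immersion, and it is an isomorphism because $S$ is reduced.

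Define $\sigma$ to be the composition $S\cong Z\subset P\to I_{\cX}$. Then $\pi(\sigma(h))=h^N$ by the definition of $P$. Since $I_{\cX}\to\cX$ is separated, the equation $\sigma(hh')=\sigma(h)\sigma(h')$ cuts out a closed substack of the reduced stack $H\times H\times\cX$. This substack contains every geometric point by Lemma~\ref{lem:power}, so the equation holds identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $H[N]\subset H$ be the $N$-torsion subgroup scheme. Then $H[N]\times\cX$ contains $\ker\sigma$ and is mapped by $\sigma$ into $\ker\pi$. As $\ker\pi$ is finite and unramified over $\cX$, its identity section is open and closed. Hence $\ker\sigma$ is open and closed in $H[N]\times\cX$. Since $H[N]$ is finite over the algebraically closed field $\bk$ and $\cX$ is connected, we get $\ker\sigma=K\times\cX$ for a subgroup scheme $K\subset H[N]$.

Let $T$ be the torus $H/K$, and let $q\co T\to H$ be the isogeny induced by $h\mapsto h^N$. Then $\sigma$ descends to a monomorphism $\iota\co T\times\cX\to I_{\cX}$ with $\pi\circ\iota=q\times\id$. Since $q$ is finite and $\pi$ is separated, $\iota$ is finite. A finite monomorphism is a closed immersion.
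\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ and $\iota$ from Theorem~\ref{thm:torus}. Putting the map of character lattices in Smith normal form gives coordinates on $T$ and $H$ in which $q(t_1,\dots,t_n)=(t_1^{r_1},\dots,t_n^{r_n})$ with $r_1|\cdots|r_n$. Thus $\ker q=\mu_r$, and $\iota$ gives closed subgroups
\[
T\times\cX\subset I_{\cX}\qquad\text{and}\qquad\mu_{r,\cX}\subset\ker\pi=I_{\cX/BH},
\]
which are central by \eqref{eq:natural}. The second pulls back along $u$ to a subgroup $\mu_{r,X}\subset I_X$. In particular, $\mu_r$ is \'etale. Define
\[
\rho\co\cX\to Y:=\cX\rig T.
\]

\emph{Part \eqref{main1}.}
The morphism $(\rho,f)\co\cX\to Y\times BH$ sends $\iota(t)$ to $(1,q(t))$, so it is a $q$-morphism of gerbes over $Y$. By Lemma~\ref{lem:gerbe} it is a $\mu_r$-gerbe, that is,
\[
\cX\rig\mu_{r,\cX}\cong Y\times BH\qquad\text{over }BH.
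\]
Base change along $\Spec\bk\to BH$ shows that $\rho u\co X\to Y$ is a gerbe with band $\mu_{r,X}$, and that it is $H$-equivariant for the trivial action on $Y$. So $Y\cong X\rig\mu_{r,X}$. As $X\to Y$ is \'etale and surjective, $Y$ is Deligne--Mumford.

Now let $\cX\to Y'$ be any morphism to a Deligne--Mumford stack. The identity section of $I_{Y'}$ is open, so the kernel of $T\times\cX\to I_{Y'}\times_{Y'}\cX$ is an open subgroup. It is all of $T\times\cX$, because $T$ is geometrically connected. By \eqref{eq:univ}, composition with $\rho$ is therefore an equivalence
\begin{equation}\label{eq:DM}
\Mor(Y,Y')\xrightarrow{\ \sim\ }\Mor(\cX,Y').
\end{equation}
Applying this to $\cX\to X_{\cms}$ gives the factorization $\cX\to Y\times BH\to X_{\cms}\times BH$.

In any other factorization over $BH$, the first arrow has the form $(\rho',f)\co\cX\to Y'\times BH$. By \eqref{eq:DM} there is a morphism $g\co Y\to Y'$ with an isomorphism $g\rho\cong\rho'$, and this pair is unique up to unique isomorphism. The two resulting maps $Y\times BH\to X_{\cms}$ agree on the gerbe $\cX$, so they agree by \eqref{eq:univ}. This proves the universal property.

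If two subgroups of $I_{\cX/BH}$ both give universal factorizations, then each of the two rigidification maps factors through the other, so the subgroups coincide. The $r_i$ are the invariant factors of the character group of a fiber of this subgroup, so they are unique.

\emph{Part \eqref{main2}.}
The stack $BT$ is the stackification of the prestack with one object $*$ over each scheme $S$, with automorphism group $T(S)$. For $\alpha\co x\to x'$ in $X(S)$ and $t\in T(S)$, set
\[
m(x,*)=u(x),\qquad m(\alpha,t)=u(\alpha)\circ\iota_{u(x)}(t).
\]
This respects base change, and it respects composition by \eqref{eq:natural}. So it defines a morphism $m\co X\times BT\to\cX$. The $H$-torsor $fu(x)$ is canonically trivial, and $(\rho,f)$ sends $m(\alpha,t)$ to $(\rho u(\alpha),q(t))$. Hence
\[
(\rho,f)\circ m\cong\rho u\times Bq,
\]
which is the required factorization. Moreover, $X\times BT$ is the fiber product of $p_1^*X$ and $p_2^*BT$ over $Y\times BH$, and the formula for $m$ shows that it induces the multiplication $\mu_r\times\mu_r\to\mu_r$ on bands. Therefore $\cX\cong p_1^*X\wedge^{\mu_r}p_2^*BT$.

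\emph{Part \eqref{main3}.}
We have $\cX\rig T=Y$ by definition, and $\rho=p_1\circ(\rho,f)$. The image of $T$ in the inertia of $\cX\rig\mu_{r,\cX}\cong Y\times BH$ is the band $H=T/\mu_r$ of the gerbe $p_1\co Y\times BH\to Y$. Hence $(\cX\rig\mu_{r,\cX})\rig H\cong Y$. Finally, $u\co X\to\cX$ is a morphism of gerbes over $Y$ that induces the inclusion $\mu_r\subset T$ on bands. So $\cX$ is the $T$-gerbe associated to $X$.
\end{proof}

\begin{remark}[Sign convention]
In \cite[\S3.1]{AJ} the contracted product is described using the diagonal subgroup in place of $\{(a,a^{-1})\}$. To obtain the theorem in that convention, invert the bands of both $X\to Y$ and $\cX\to Y$. This changes no subgroup or morphism, preserves \eqref{main3}, and makes the kernel of $m$ on bands the diagonal.
\end{remark}

\end{document}
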